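\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\E{{\mathbf E}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cO{{\mathcal O}}
\def\Sha{\mathrm{III}_p}
\def\li{\operatorname{li}}
\def\Gal{\operatorname{Gal}}
\def\GL{\operatorname{GL}}
\def\PGL{\operatorname{PGL}}
\def\sumstar{\sideset{}{^*}\sum}

\title{{\bf Square-Root Error Terms for Tate-Shafarevich Groups
of Reductions of Elliptic Curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\E/\Q$ be an elliptic curve without complex multiplication.
Under the Generalized Riemann Hypothesis, Cojocaru and Duke have
counted the primes $p\le x$ at which the reduction of $\E$ has a
trivial Tate-Shafarevich group, and Shparlinski has reduced their
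error term to $x^{39/40+o(1)}$. Under the same hypothesis we extend
this count to arithmetic progressions. We bound the mean square of
the error term over the moduli $q\le Q$ for every $Q\le x$, the case
$Q=1$ giving the exponent $3/4$. For $Q\ge x^{1/2+\varepsilon}$ we
obtain an asymptotic formula, which shows that the error is of
square-root size. We also obtain the exponent $2/3$ in almost all
short intervals, and the best possible exponent $1/2$ for almost all
curves.
\end{abstract}

\section{Introduction}

Fix an elliptic curve $\E/\Q$ of conductor $N$. For a prime $p\nmid N$
let $\E_p/\F_p$ be its reduction, and let $\Sha$ be the
{\it Tate-Shafarevich group\/} of $\E_p$ over its own function field,
as defined in~\cite{CojDuke}. We put
$$
\pi_{TS}(x)=\#\{p\le x\ |\ p\nmid N,\ \#\Sha=1\}.
$$
By the {\it Generalized Riemann Hypothesis\/} (GRH) we mean the Riemann
Hypothesis for Dedekind zeta functions. Implied constants may depend
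on $\E$, except when we average over curves.

For curves without complex multiplication, Cojocaru and
Duke~\cite[Proposition~5.3]{CojDuke} have derived from the GRH that
\begin{equation}
\label{eq:CD}
\pi_{TS}(x)=\alpha\pi(x)+R(x)
\end{equation}
with $R(x)=O(x^{53/54+o(1)})$. The density $\alpha$ is positive exactly
when some point of order two on $\E$ is irrational. Cojocaru and
David~\cite{CojDav} have lowered the exponent to $41/42$, and
Shparlinski~\cite[Theorem~1]{Shp} has proved that
\begin{equation}
\label{eq:Shp}
R(x)=O(x^{39/40+o(1)}).
\end{equation}
These three results rest on the square sieve. Replacing it with the
later bound of Zywina~\cite[Theorem~1.3]{Zyw} on Frobenius fields gives
the exponent $11/12$. It is natural to expect that
\begin{equation}
\label{eq:conj}
R(x)=O(x^{1/2+o(1)}).
\end{equation}

Our main result extends~\eqref{eq:CD} to arithmetic progressions, and
for large moduli it determines the true size of the error term.
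For $\gcd(a,q)=1$, let $\pi_{TS}(x;q,a)$ be the contribution to
$\pi_{TS}(x)$ from $p\equiv a\pmod q$. We show below that the limits
$$
\alpha(q,a)=\lim_{x\to\infty}\frac{\pi_{TS}(x;q,a)}{\pi(x)},\qquad
\alpha(\chi)=\lim_{x\to\infty}\frac1{\pi(x)}
\sum_{\substack{p\le x,\ p\nmid N\\ \#\Sha=1}}\chi(p)
$$
exist, where $\chi$ is any Dirichlet character. We define
$$
R(x;q,a)=\pi_{TS}(x;q,a)-\alpha(q,a)\pi(x)
$$
and
$$
V(x,Q)=\sum_{q\le Q}\ \sum_{\substack{a=1\\ \gcd(a,q)=1}}^{q}R(x;q,a)^2,
\qquad
\beta=\sumstar_{\chi}|\alpha(\chi)|^2,
$$
where the star restricts a sum to primitive characters, here of all
conductors.

\begin{theorem}
\label{thm:progr}
Let $\E$ have no complex multiplication and assume the GRH.
Then for $1\le Q\le x$ we have
\begin{equation}
\label{eq:V bound}
V(x,Q)\ll Q\pi(x)+x^{3/2+o(1)}.
\end{equation}
Moreover $\alpha^2\le\beta\le\alpha$, and for any fixed $\varepsilon>0$,
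uniformly over $x^{1/2+\varepsilon}\le Q\le x$,
\begin{equation}
\label{eq:V asymp}
V(x,Q)=\left(\alpha-\beta\,\frac{\log(x/Q)}{\log x}+o(1)\right)Q\pi(x).
\end{equation}
\end{theorem}

If $\alpha>0$, then the factor in~\eqref{eq:V asymp} is at least
$\alpha/2+o(1)$. So in mean square $R(x;q,a)$ has precisely the order
$(\pi(x)/Q)^{1/2}$, the square root of the number of primes involved.
At the other end of the range, taking $Q=1$ in~\eqref{eq:V bound}
replaces~\eqref{eq:Shp} with
\begin{equation}
\label{eq:3/4}
R(x)=O(x^{3/4+o(1)}).
\end{equation}
More generally, the Cauchy inequality and~\eqref{eq:V bound} give
$$
\sum_{q\le Q}\ \max_{\gcd(a,q)=1}|R(x;q,a)|\le Q^{1/2}x^{3/4+o(1)},
\qquad 1\le Q\le x^{1/2}.
$$
Thus the primes with trivial $\Sha$ have level of distribution $1/2$,
with a power saving.

For the set of all primes, the analogue of~\eqref{eq:V asymp}, with
$\alpha=\beta=1$, is due to Montgomery~\cite{Mont} and
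Hooley~\cite{Hool}. Under the GRH it holds in the same range
$Q\ge x^{1/2+\varepsilon}$, see also~\cite{FrGo}. Smith~\cite{Smith} has
considered the variance for primes with one fixed Chebotarev condition.
We use Hooley's idea of switching to the complementary divisor. The
additional difficulty is that the triviality of $\Sha$ involves
infinitely many Chebotarev conditions. We truncate them at a point
which depends on the conductor of the character.

Next we consider short intervals.

\begin{theorem}
\label{thm:short}
Let $\E$ have no complex multiplication and assume the GRH.
Then for $(\log X)^2\le h\le X$ we have
$$
\frac1X\int_X^{2X}|R(x+h)-R(x)|\,dx\ll
h^{2/3}(\log X)^{-1/3}+hX^{-1/4+o(1)}.
$$
\end{theorem}

The first term dominates for $h\le X^{3/4-\varepsilon}$, so in this
range the exponent $3/4$ of~\eqref{eq:3/4} drops to $2/3$. In
particular, if $h/(\log X)^2\to\infty$, then for almost all
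$x\in[X,2X]$ the interval $(x,x+h]$ contains $(\alpha+o(1))h/\log X$
primes with trivial $\Sha$. This is the range which
Selberg~\cite{Sel} has obtained for all primes under the Riemann
Hypothesis.

Finally, we let the curve vary. Let $\cF(H)$ be the set of elliptic
curves $Y^2=X^3+uX+v$ with integers $|u|\le H^2$, $|v|\le H^3$, for
which there is no prime $\ell$ with $\ell^4\mid u$ and $\ell^6\mid v$.
The size of this set is of order $H^5$.

\begin{theorem}
\label{thm:curves}
Assume the GRH. Fix $\varepsilon>0$ and a function $\psi(H)\to\infty$.
Then all but $o(H^5)$ curves $\E\in\cF(H)$ have no complex
multiplication and satisfy
$$
|R(x)|\le\psi(H)\,x^{1/2+\varepsilon}\qquad\text{for every }2\le x\le H.
$$
This statement is false with any constant smaller than $1/2$ in place
of $1/2$.
\end{theorem}

Here $R(x)$ is defined by~\eqref{eq:CD} with the constant $\alpha$ of
the individual curve. A related problem, on squarefree Frobenius
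discriminants, has been studied on average over curves by David and
Jim\'enez Urroz~\cite{DavUrr}.

We stress that we do not prove~\eqref{eq:conj} for a given curve. For
one curve and all primes $p\le x$, our best bound is~\eqref{eq:3/4}.

\section{Character Sums}

In Sections~2--4 we assume that $\E$ has no complex multiplication and
that the GRH holds. The letters $p$ and $\ell$ denote primes,
$\omega(n)$ is the number of prime divisors of $n$, and
$\li(x)=\int_2^xdt/\log t$, with $\li(x)=0$ for $x<2$.

For $p\nmid N$, put $a_p=p+1-\#\E_p(\F_p)$. The ring $\cO_p$ of
$\F_p$-endomorphisms of $\E_p$ is an imaginary quadratic order. Let
$\Delta_p$ be its discriminant and let $b_p$ be the index of the subring
generated by the Frobenius endomorphism. By~\cite[Section~2]{CojDuke},
\begin{equation}
\label{eq:bp}
\#\Sha=b_p^2,\qquad 4p-a_p^2=b_p^2|\Delta_p|.
\end{equation}
Any condition on $b_p$ is understood to include $p\nmid N$.

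Let $J_n$ be the subfield of $\Q(\E[n])$ fixed by the scalar matrices,
and put $d_n=[J_n:\Q]$. Then $n\mid b_p$ if and only if $p\nmid nN$ and
$p$ splits completely in $J_n$, see~\cite[Section~3]{CojDuke} (note that
$b_p<p$). Serre's open image theorem~\cite{Ser1} and the discriminant
bound of~\cite[Proposition~6]{Ser2} give
\begin{equation}
\label{eq:dn}
n^3\ll d_n\le n^3,\qquad \log|\operatorname{disc}J_n|\ll d_n\log(2n).
\end{equation}

We view a Dirichlet character $\chi$ also as a character of
$\Gal(\overline\Q/\Q)$. We put $e_n(\chi)=1$ if it factors through
$\Gal(J_n/\Q)$, and $e_n(\chi)=0$ otherwise.

\begin{lemma}
\label{lem:abel}
For squarefree $n$, there are $O(2^{\omega(n)})$ primitive characters
$\chi$ with $e_n(\chi)=1$.
\end{lemma}

\begin{proof}
Being open, the image of Galois in $\GL_2(\widehat\Z)$ contains
$\prod_{\ell\nmid m}\GL_2(\Z_\ell)$ for some fixed multiple $m$ of $6$.
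So $\Gal(J_n/\Q)$ contains $\prod_{\ell\mid n,\,\ell\nmid m}\PGL_2(\F_\ell)$
with bounded index. The commutator subgroup of each factor has index
two.
\end{proof}

We now define
$$
U_n(x,\chi)=\sum_{\substack{p\le x\\ n\mid b_p}}\chi(p)
-\frac{e_n(\chi)}{d_n}\li(x).
$$
The second bound below is a version of Selberg's estimate~\cite{Sel}
which is uniform in the field. The last step of its proof is taken from
Saffari and Vaughan~\cite{SafVau}.

\begin{lemma}
\label{lem:Char}
For any character $\chi$ modulo $q$ and $x\ge2$ we have
\begin{equation}
\label{eq:Un}
U_n(x,\chi)\ll x^{1/2}\log(nqx).
\end{equation}
Furthermore, for $X\ge4$ and $1\le n,q,h\le X$,
\begin{equation}
\label{eq:Un short}
\int_X^{2X}|U_n(t+h,\chi)-U_n(t,\chi)|^2\,dt\ll hX.
\end{equation}
\end{lemma}

\begin{proof}
Let $L(s)$ be the primitive Hecke $L$-function of $J_n$ attached to the
restriction of $\chi$. It is a factor of the Dedekind zeta function of
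$J_n(\zeta_q)$, so its nontrivial zeros lie on the critical line. It has
degree $d_n$ and a pole of order $e_n(\chi)$ at $s=1$. By~\eqref{eq:dn},
the logarithm of its conductor is $O(d_n\log(2nq))$. Write
$$
-\frac1{d_n}\frac{L'(s)}{L(s)}=\sum_{m\ge2}\frac{\Lambda_*(m)}{m^s}.
$$
Then $|\Lambda_*(m)|\le\Lambda(m)$. For $p\nmid nqN$, the value
$\Lambda_*(p)$ is $\chi(p)\log p$ if $n\mid b_p$, and is zero otherwise.
Hence~\eqref{eq:Un} follows by partial summation from the prime number
theorem under the GRH, see~\cite[Theorem~5.15]{IwKow}.

For~\eqref{eq:Un short}, let $\nu$ be the measure with masses
$\Lambda_*(m)/\log m$ at the integers $m\ge2$, minus
$e_n(\chi)d_n^{-1}d\li(t)$. On $[X,3X]$ it differs from $dU_n(t,\chi)$
by $O(X^{1/2})$ bounded masses, and these contribute $O(hX)$
to~\eqref{eq:Un short}. So it is enough to treat $\nu$.

Fix a smooth function $W$ supported on $[1/2,10]$ with $W=1$ on $[1,9]$.
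For $-1\le\Re s\le2$, integration by parts gives
$$
M(s)=\int_0^\infty\frac{W(t/X)}{\log t}\,t^{s-1}\,dt
\ll\frac{X^{\Re s}}{(1+|s|)^2\log X}.
$$
We apply Mellin inversion and move the contour to $\Re s=-1/2$, where
$L'/L$ is bounded by the functional equation. For real $\tau$ this gives
$$
\Phi(\tau)=\int W(t/X)t^{-i\tau}d\nu(t)
=-\frac1{d_n}\sum_\rho M(\rho-i\tau)
+O\left(\frac{\log(X+|\tau|)}{\log X}\right),
$$
where $\rho$ runs over the nontrivial zeros. There are
$O(d_n\log(X+|T|))$ of them with $|\Im\rho-T|\le1$,
see~\cite[Proposition~5.7]{IwKow}. Therefore
$$
\Phi(\tau)\ll X^{1/2}\,\frac{\log(X+|\tau|)}{\log X}.
$$
For $0\le\vartheta\le2h/X$, the Plancherel identity for the Mellin
transform now yields
$$
\int_X^{3X}|\nu((t,t+\vartheta t])|^2dt\ll
X\int_{\R}|\Phi(\tau)|^2\min\{h^2X^{-2},\tau^{-2}\}\,d\tau\ll hX.
$$
Finally, we write $\nu((t,t+h])=\nu((t,t+k])-\nu((t+h,t+k])$ and average
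over $k\in[h,2h]$. This gives
\begin{align*}
\int_X^{2X}|\nu((t,t+h])|^2dt
&\ll\frac1h\int_X^{3X}\int_0^{2h}|\nu((t,t+k])|^2\,dk\,dt\\
&\ll\frac Xh\int_0^{2h/X}\int_X^{3X}
|\nu((t,t+\vartheta t])|^2\,dt\,d\vartheta\ll hX,
\end{align*}
as required.
\end{proof}

\section{Large Divisors of $\#\Sha$}

Following~\cite{CojDuke,Shp}, we consider
$$
D(x,y)=\sum_{n>y}\pi_n(x),\qquad
\pi_n(x)=\#\{p\le x\ |\ n\mid b_p\}.
$$
In place of the square sieve we use the size of the values of class
polynomials. This idea comes from the bound of Elkies and Murty for the
number of supersingular primes, see~\cite{Elk}.

\begin{lemma}
\label{lem:Dxy}
Uniformly over $y\ge1$ we have
$$
D(x,y)\ll\pi(x)y^{-2}+x^{3/4+o(1)}.
$$
\end{lemma}

\begin{proof}
By~\eqref{eq:dn} and~\eqref{eq:Un}, the terms with $n\le x^{1/4}$
contribute $O(\pi(x)y^{-2}+x^{3/4}\log x)$. As $b_p$ has $x^{o(1)}$
divisors, it remains to show that $b_p>x^{1/4}$ for only
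$O(x^{3/4}\log x)$ primes $p\le x$.

If $p\ge5$ is supersingular, then $b_p^2\mid4p$ and so $b_p\le2$. Thus
we may assume that $p$ is ordinary. By~\eqref{eq:bp} we have
$|\Delta_p|\le M$, where $M=4x^{1/2}$.

Let $j_1/j_2$ be the $j$-invariant of $\E$ in lowest terms. For a
negative discriminant $\Delta$, let $\cH_\Delta$ be the class polynomial
of the order of discriminant $\Delta$. The integer
$$
K_\Delta=j_2^{\deg\cH_\Delta}\,\cH_\Delta(j_1/j_2)
$$
is nonzero, since $\E$ has no complex multiplication. By the Deuring
lifting theorem, $p\mid K_{\Delta_p}$.

The roots of $\cH_\Delta$ are the numbers $j((-B+\sqrt\Delta)/2A)$,
where $(A,B,C)$ runs over the reduced primitive forms of discriminant
$\Delta$. These satisfy $|B|\le A\le C\le|\Delta|/3A$. In the standard
fundamental domain we have $j(\tau)\ll e^{2\pi\Im\tau}$. Hence
$$
\sum_{|\Delta|\le M}\log|K_\Delta|\ll
\sum_{A\le M^{1/2}}\ \sum_{|B|\le A}\ \sum_{C\le M/A}\frac{M^{1/2}}A
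\ll M^{3/2}\log M.
$$
So the product of these integers has $O(x^{3/4}\log x)$ prime divisors.
\end{proof}

\section{Averages over Moduli}

We call $f$ a {\it weight\/} if $f(p)=0$ for $p\mid N$, and otherwise
$$
f(p)=\sum_{n\mid b_p}\lambda_n
$$
with real coefficients $|\lambda_n|\le\mu(n)^2$. For a weight $f$ we put
$$
\alpha_f(\chi)=\sum_{n\ge1}\frac{\lambda_ne_n(\chi)}{d_n},\qquad
\beta_f=\sumstar_\chi|\alpha_f(\chi)|^2,\qquad
\|f\|^2=\sum_{p\le x}f(p)^2.
$$
By~\eqref{eq:dn}, Lemma~\ref{lem:abel} and the Minkowski inequality,
\begin{equation}
\label{eq:beta}
\beta_f^{1/2}\ll\sum_{n\ge1}|\lambda_n|n^{-5/2}\ll1.
\end{equation}
We also define
$$
U_f(x,\chi)=\sum_{p\le x}f(p)\chi(p)-\alpha_f(\chi)\li(x)
=\sum_{n\ge1}\lambda_nU_n(x,\chi)
$$
and
$$
v_f(x,q)=\frac1{\varphi(q)}\sum_{\chi\bmod q}|U_f(x,\chi)|^2,\qquad
V_f(x,Q)=\sum_{q\le Q}v_f(x,q).
$$

\begin{lemma}
\label{lem:upper}
Uniformly over all weights $f$ and $1\le Q\le x$, we have
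$$
V_f(x,Q)\ll Q\|f\|^2+x^{3/2+o(1)}.
$$
\end{lemma}

\begin{proof}
Passing from $\chi$ to the primitive character which induces it changes
$U_f(x,\chi)$ by at most $x^{o(1)}$. The sum of $1/\varphi(q)$ over the
multiples $q\le Q$ of $r$ is $O(\varphi(r)^{-1}\log(2Q/r))$. Hence
\begin{equation}
\label{eq:dyadic}
V_f(x,Q)\ll\sum_Z B_f(Z)\log(4Q/Z)+x^{1+o(1)},
\end{equation}
where $Z$ runs over the numbers $Q/2^i\ge1$, $i=0,1,\ldots$, and
$$
B_f(Z)=\sum_{Z/2<r\le Z}\frac1{\varphi(r)}
\sumstar_{\chi\bmod r}|U_f(x,\chi)|^2.
$$
The large sieve~\cite[Theorem~7.13]{IwKow} gives
\begin{equation}
\label{eq:B1}
B_f(Z)\ll(Z+x/Z)\|f\|^2+\beta_fx^2/Z.
\end{equation}
Alternatively, in the sums over primes we may include all characters
modulo $r$ and use orthogonality. Since $p-p'$ has $x^{o(1)}$ divisors
for $p\ne p'$, we get
\begin{equation}
\label{eq:B2}
B_f(Z)\ll Z\|f\|^2+x^{o(1)}\Bigl(\sum_{p\le x}|f(p)|\Bigr)^2
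+\beta_fx^2/Z.
\end{equation}

By~\eqref{eq:B1}, the terms with $Z\ge x^{1/2}$ contribute
$O(Q\|f\|^2+x^{3/2+o(1)})$ to~\eqref{eq:dyadic}. So it is enough to
prove that $B_f(Z)\le x^{3/2+o(1)}$ for $Z<x^{1/2}$.

We choose
$$
y=x^{1/4}Z^{-1/2}
$$
and write $f=f_1+f_2$, where $f_1$ keeps the coefficients $\lambda_n$
with $n\le y$. By~\eqref{eq:Un},
$$
B_{f_1}(Z)\le Zy^2x^{1+o(1)}=x^{3/2+o(1)}.
$$
For $f_2$, the divisor bound and~\eqref{eq:beta} give
$$
\sum_{p\le x}|f_2(p)|\le D(x,y),\qquad
\|f_2\|^2\le x^{o(1)}D(x,y),\qquad
\frac{\beta_{f_2}x^2}{Z}\ll\frac{x^2}{y^3Z}\le x^{3/2}.
$$
If $Z\ge x^{1/4}$, then $y\le x^{1/8}$ and Lemma~\ref{lem:Dxy} gives
$D(x,y)\le Zx^{1/2+o(1)}$. In this case we apply~\eqref{eq:B1}.
If $Z<x^{1/4}$, then $D(x,y)\le x^{3/4+o(1)}$ and we
apply~\eqref{eq:B2}. Either way $B_{f_2}(Z)\le x^{3/2+o(1)}$, which
concludes the proof.
\end{proof}

For the rest of this section we fix a weight $f$ with finitely many
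nonzero coefficients, and a continuous piecewise linear function $w$
with compact support in $(0,\infty)$. Implied constants may depend on
both. Note that $\alpha_f(\chi)\ne0$ for only finitely many primitive
characters. We put
$$
\widetilde w(s)=\int_0^\infty w(t)t^{s-1}dt,\qquad
\theta(r)=\frac1{\varphi(r)}\sum_{\chi\bmod r}|\alpha_f(\chi)|^2
$$
and
$$
\Theta(K)=\sum_{r\ge1}\theta(r)w(K/r).
$$

\begin{lemma}
\label{lem:theta}
There is a constant $C$ such that for $K\ge1$ we have
$$
\sum_{q\ge1}\theta(q)w(q/K)=C+O(K^{-1}),\qquad
\Theta(K)=C-\frac{\beta_f\widetilde w(1)}{2K}+O(K^{-5/4}).
$$
\end{lemma}

\begin{proof}
For a fixed integer $k\ge1$, comparing Euler factors, we find
$$
\sum_{r\equiv0\bmod k}\frac1{\varphi(r)r^s}
=\frac{\zeta(s+1)\zeta(s+2)}{\varphi(k)k^s}\,G_k(s),
$$
where
$$
G_k(s)=\prod_{\ell\mid k}(1-\ell^{-s-2})
\prod_{\ell\nmid k}\left(1+\frac{\ell^{-s-1}}{\ell-1}\right)(1-\ell^{-s-2}).
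$$
This product converges absolutely for $\Re s>-3/2$, and
$G_k(-1)=\varphi(k)/k$. So the residue at $s=-1$ is $\zeta(0)=-1/2$ for
every $k$.

Taking for $k$ the conductors of the characters with
$\alpha_f(\chi)\ne0$, we see that $F(s)=\sum_r\theta(r)r^{-s}$ continues
to $\Re s\ge-5/4$. Its only possible poles there are simple ones at $0$
and $-1$, and the residue at $-1$ is $-\beta_f/2$. Away from the poles,
the convexity bound gives $F(s)\ll(1+|s|)^{9/10}$. The function
$\widetilde w(s)$ is entire and is $O((1+|s|)^{-2})$ in vertical strips.

The two sums are the integrals of
$$
\frac1{2\pi i}\,\widetilde w(s)F(s)K^s\qquad\text{and}\qquad
\frac1{2\pi i}\,\widetilde w(-s)F(s)K^s
$$
over the line $\Re s=1$. These have the same residue at $s=0$. Moving
the contour to $\Re s=-5/4$, we obtain the result.
\end{proof}

\begin{lemma}
\label{lem:asymp}
For any fixed $\varepsilon>0$ and $x^{1/2+\varepsilon}\le Q\le x$, we have
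$$
\sum_{q\ge1}w(q/Q)v_f(x,q)=\widetilde w(1)Q
\left(\|f\|^2-\beta_f\frac{x\log(x/Q)}{(\log x)^2}\right)
+O\left(\frac{Qx}{(\log x)^2}\right).
$$
\end{lemma}

\begin{proof}
Denote the left hand side by $\Sigma$. We expand the squares, and
apply~\eqref{eq:Un} to the $O(1)$ characters modulo $q$ with
$\alpha_f(\chi)\ne0$. By orthogonality and Lemma~\ref{lem:theta},
\begin{equation}
\label{eq:Sigma}
\Sigma=\sum_{q\ge1}w(q/Q)
\sum_{\substack{p,p'\le x,\ p\nmid q\\ p\equiv p'\bmod q}}f(p)f(p')
-C\li(x)^2+O(x^{3/2}).
\end{equation}
The terms with $p=p'$ contribute
\begin{equation}
\label{eq:Sigma1}
\Sigma_1=\widetilde w(1)Q\|f\|^2+O(x\log x).
\end{equation}

In the remaining terms we write $|p-p'|=qr$. Then $r\ll x/Q$, and $pp'$
is automatically coprime to $qr$. Let $\sigma_\chi$ be the measure with
masses $f(p)\chi(p)$ at the primes $p\le x$. Since $w(0)=0$, these terms
contribute
$$
\Sigma_2=\sum_{r\ll x/Q}\frac1{\varphi(r)}\sum_{\chi\bmod r}
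\iint w\left(\frac{|t-t'|}{rQ}\right)
d\sigma_\chi(t)\,\overline{d\sigma_\chi(t')}.
$$
We have $\sigma_\chi=\alpha_f(\chi)\nu_0+\nu_\chi$, where $\nu_0$ and
$\nu_\chi$ are the restrictions to $[0,x]$ of $d\li(t)$ and
$dU_f(t,\chi)$. We now show that $\nu_\chi$ can be discarded.

On $[0,\infty)$, the function $w(t)$ is a finite linear combination of
functions $\max\{z-t,0\}$ with fixed $z>0$. For any finite measures
$\nu,\nu'$ and $L>0$,
$$
\iint\max\{L-|t-t'|,0\}\,d\nu(t)\,\overline{d\nu'(t')}
=\int_\R\nu((t,t+L])\,\overline{\nu'((t,t+L])}\,dt.
$$
We use this with $L=zrQ$, so that $r\le L\ll x$ for large $x$. We have
$$
\int_\R|\nu_0((t,t+L])|^2dt\ll L^2x,\qquad
\int_\R|\nu_\chi((t,t+L])|^2dt\le Lx^{1+o(1)}.
$$
The first bound is trivial. For the second we apply~\eqref{eq:Un short}
dyadically on $L\le t\le x-L$. Elsewhere the integrand is supported on a
set of measure $O(L)$, and we use~\eqref{eq:Un}. By the Cauchy
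inequality, the terms involving $\nu_\chi$ thus contribute to $\Sigma_2$
at most
$$
x^{o(1)}\sum_{r\ll x/Q}\left(x+\frac{x^{3/2}}{\varphi(r)}\right)
\le x^{3/2+o(1)}.
$$
Therefore
$$
\Sigma_2-C\li(x)^2=\int_2^x\!\!\int_2^x
\left(\Theta\left(\frac{|t-t'|}Q\right)-C\right)
\frac{dt\,dt'}{\log t\log t'}+O(x^{3/2+o(1)}).
$$

We insert Lemma~\ref{lem:theta} for $|t-t'|\ge Q$, and the bound
$\Theta\ll1$ otherwise. By the Cauchy inequality, the error terms
contribute $O(Q\int_2^x(\log t)^{-2}dt)$. Furthermore, on $[2,x]$ the
function $1/\log t-1/\log x$ has $L^2$-norm $O(x^{1/2}(\log x)^{-2})$.
Hence
$$
\iint_{\substack{2\le t,t'\le x\\ |t-t'|\ge Q}}
\frac{dt\,dt'}{|t-t'|\log t\log t'}
=\frac{2x\log(x/Q)+O(x)}{(\log x)^2}.
$$
We conclude that
$$
\Sigma_2-C\li(x)^2=-\beta_f\widetilde w(1)\frac{Qx\log(x/Q)}{(\log x)^2}
+O\left(\frac{Qx}{(\log x)^2}\right).
$$
Together with~\eqref{eq:Sigma} and~\eqref{eq:Sigma1}, this gives the
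result.
\end{proof}

\section{Curves over Finite Fields}

For $p\ge5$ and $u,v\in\F_p$, we put $\xi_p(u,v)=1$ if
$Y^2=X^3+uX+v$ is an elliptic curve whose ring of $\F_p$-endomorphisms
is generated by Frobenius, and $\xi_p(u,v)=0$ otherwise. Let $\delta_p$
be the mean value of $\xi_p$ on $\F_p^2$. We also put
$$
\kappa_n=\#\PGL_2(\Z/n\Z),\qquad
\alpha_0=\sum_{n\ge1}\frac{\mu(n)}{\kappa_n}
=\prod_\ell\left(1-\frac1{\ell^3-\ell}\right).
$$
The Weil bound for modular curves is not enough for the next result, so
we use cancellation among Hecke eigenvalues.

\begin{lemma}
\label{lem:mean}
Under the GRH we have
$$
\sum_{5\le p\le x}\delta_p=\alpha_0\pi(x)+O(x^{1/2+o(1)}).
$$
\end{lemma}

\begin{proof}
For squarefree $n$, let $Y_n$ be the modular curve which parametrises
elliptic curves with a basis of the $n$-torsion taken up to scalars.
Let $p\nmid6n$. A curve over $\F_p$ has $\kappa_n$ rational level
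structures of this kind if Frobenius acts on its $n$-torsion as a
scalar, and has none otherwise. Counting the curves with weight
$1/\#\mathrm{Aut}$, the total number of these structures is
$\#Y_n(\F_p)$. Each curve comes from $(p-1)/\#\mathrm{Aut}$ pairs
$(u,v)$. Hence, by inclusion and exclusion,
\begin{equation}
\label{eq:delta}
\sum_{5\le p\le x}\delta_p=\sum_{n\le2x^{1/2}}\frac{\mu(n)}{\kappa_n}
\sum_{\substack{p\le x\\ p\nmid6n}}\frac{p-1}{p^2}\,\#Y_n(\F_p).
\end{equation}

The curve $Y_n$ has $O(n^2)$ cusps. Its geometric components are indexed
by $(\Z/n\Z)^*$ modulo squares, and Frobenius multiplies the index by
$p$. So the Eichler-Shimura relation gives
\begin{equation}
\label{eq:ES}
\#Y_n(\F_p)=(p+1)\prod_{\substack{\ell\mid n\\ \ell>2}}
\left(1+\left(\frac p\ell\right)\right)
-p^{1/2}\sum_g m_n(g)\lambda_g(p)+O(n^2).
\end{equation}
Here $g$ runs over the newforms of weight two and trivial character,
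and $\lambda_g(p)$ is the normalised Hecke eigenvalue. The multiplicity
$m_n(g)$ is the dimension of the space of vectors fixed by the principal
congruence subgroup of level $n$ in the finite adelic representation
attached to $g$.

An irreducible admissible representation of $\PGL_2(\Q_\ell)$ of
infinite dimension with nonzero fixed vectors of level $\ell$ has
conductor dividing $\ell^2$, and these vectors form a space of dimension
at most $\ell+1$. Thus $m_n(g)\le n^{1+o(1)}$, and only the at most
$n^{2+o(1)}$ newforms of level dividing $n^2$ occur.

We use the large sieve of Deshouillers and
Iwaniec~\cite[Theorem~2]{DesIw}, together with the standard bound
$M^{1+o(1)}$ for the Petersson square norm of a newform of level $M$.
They show that for $M\le4x$ and any complex $z_p$,
$$
\sum_{g\text{ of level }M}\
\Bigl|\sum_{p\le x}z_p\lambda_g(p)\Bigr|^2\le
x^{1+o(1)}\sum_{p\le x}|z_p|^2.
$$
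In our case $|z_p|\le p^{-1/2}$. By the Cauchy inequality, the second
term of~\eqref{eq:ES} contributes to~\eqref{eq:delta} at most
$$
x^{o(1)}\sum_{n\le2x^{1/2}}n^{-3}\cdot n\cdot(n^2x)^{1/2}
\le x^{1/2+o(1)}.
$$
The third term contributes at most $x^{o(1)}$. By the GRH for quadratic
characters, the first term contributes
$$
\sum_{n\le2x^{1/2}}\frac{\mu(n)}{\kappa_n}
\left(\pi(x)+O(2^{\omega(n)}x^{1/2}\log x)\right)
=\alpha_0\pi(x)+O(x^{1/2}\log x),
$$
and the result follows.
\end{proof}

\section{Proofs of Theorems~\ref{thm:progr}, \ref{thm:short}
and~\ref{thm:curves}}

\begin{proof}[Proof of Theorem~\ref{thm:progr}]
Let $c$ be the weight with $\lambda_n=\mu(n)$. By~\eqref{eq:bp}, it is
the indicator function of the primes with trivial $\Sha$. For a fixed
character $\chi$ we use~\eqref{eq:Un} for $n\le x^{1/4}$, and
\eqref{eq:dn} and Lemma~\ref{lem:Dxy} for larger $n$. This gives
$U_c(x,\chi)=O(x^{3/4+o(1)})$. So the limits of the introduction exist,
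and
$$
\alpha(\chi)=\alpha_c(\chi),\qquad
\alpha(q,a)=\frac1{\varphi(q)}\sum_{\chi\bmod q}\overline\chi(a)\alpha(\chi),
\qquad\alpha=\sum_{n\ge1}\frac{\mu(n)}{d_n}.
$$
Since $\pi(x)-\li(x)\ll x^{1/2}\log x$ and $\beta\ll1$, orthogonality
and the Minkowski inequality show that
$$
V(x,Q)^{1/2}=V_c(x,Q)^{1/2}+O(x^{1/2+o(1)}).
$$
Now~\eqref{eq:V bound} follows from Lemma~\ref{lem:upper}, and it is
enough to prove~\eqref{eq:V asymp} for $V_c(x,Q)$.

Fix $y\ge2$ and let $P$ be the product of the primes $\ell\le y$. Let
$f$ be the weight with $\lambda_n=\mu(n)$ for $n\mid P$, and
$\lambda_n=0$ otherwise. It is the indicator function of the condition
$\gcd(b_p,P)=1$. By~\eqref{eq:Un},
$$
\|f\|^2=(\gamma_y+o(1))\pi(x),\qquad\text{where}\quad
\gamma_y=\sum_{n\mid P}\frac{\mu(n)}{d_n}.
$$
Consider the indicator function of the set of elements of
$\Gal(J_P/\Q)$ which are nontrivial on $J_\ell$ for every $\ell\mid P$.
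Its mean value is $\gamma_y$, and its Fourier coefficients at the linear
characters are the numbers $\alpha_f(\chi)$. So the Bessel inequality
gives $\gamma_y^2\le\beta_f\le\gamma_y$. As $y\to\infty$ we have
$\gamma_y\to\alpha$, and also $\beta_f\to\beta$ by~\eqref{eq:beta}
applied to $c-f$. Hence $\alpha^2\le\beta\le\alpha$.

Now let $x^{1/2+\varepsilon}\le Q\le x$. For a small fixed $\eta>0$, we
choose functions $w$ which bound the indicator function of $(\eta,1]$
from above and from below, with $\widetilde w(1)=1+O(\eta)$. We apply
Lemma~\ref{lem:asymp} to them, and Lemma~\ref{lem:upper} to
$V_f(x,\eta Q)$. Since $\eta$ is arbitrary, we obtain
$$
V_f(x,Q)=\left(\gamma_y-\beta_f\frac{\log(x/Q)}{\log x}+o(1)\right)Q\pi(x),
$$
uniformly over $Q$.

Finally, $|c(p)-f(p)|\le1$, and this difference vanishes unless $b_p>y$.
So $\|c-f\|^2\le D(x,y)$, and Lemmas~\ref{lem:Dxy} and~\ref{lem:upper}
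give
$$
\left(V_c(x,Q)^{1/2}-V_f(x,Q)^{1/2}\right)^2\le V_{c-f}(x,Q)
\ll(y^{-2}+o(1))Q\pi(x),
$$
with an implied constant independent of $y$. Letting first $x$ and then
$y$ tend to infinity, we derive~\eqref{eq:V asymp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
With $\chi_0$ the character modulo $1$, we have
$$
R(x)=\sum_{n\ge1}\mu(n)U_n(x,\chi_0)-\alpha U_1(x,\chi_0)+O(1).
$$
Let $1\le y\le X$. For $n\le y$ we use~\eqref{eq:Un short} and the
Cauchy inequality. For $n>y$ we estimate the two parts of $U_n$
separately, noting that a given prime lies in $(x,x+h]$ for a set of $x$
of measure $h$. By~\eqref{eq:dn} and Lemma~\ref{lem:Dxy}, we get
\begin{align*}
\frac1X\int_X^{2X}|R(x+h)-R(x)|\,dx
&\ll yh^{1/2}+\frac hXD(3X,y)+\frac h{y^2\log X}\\
&\ll yh^{1/2}+\frac h{y^2\log X}+hX^{-1/4+o(1)}.
\end{align*}
The choice $y=h^{1/6}(\log X)^{-1/3}$ completes the proof.
\end{proof}

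\begin{proof}[Proof of Theorem~\ref{thm:curves}]
We first compare $\alpha$ with $\alpha_0$ by means of Serre curves, as
in~\cite{Jones2}. Jones~\cite{Jones1} has proved that all but $o(H^5)$
curves in $\cF(H)$ are {\it Serre curves\/}. Such a curve has no complex
multiplication, and its image of Galois in $\GL_2(\widehat\Z)$ is the
kernel of the character
$A\mapsto\operatorname{sgn}(A\bmod2)\,\chi_s(\det A)$. Here $s$ is the
squarefree part of $-(4u^3+27v^2)$ and $\chi_s$ is the character of
$\Q(\sqrt s)$.

This character can factor through $\GL_2(\Z/n\Z)$ only if $s\mid2n$.
Hence $d_n=\kappa_n$ for $n<|s|/2$, and $d_n\ge\kappa_n/2$ for all $n$.
It follows that $\alpha=\alpha_0+O(s^{-2})$.

For given $u\ne0$ and $s$, the equation $27v^2+sk^2=-4u^3$ has at most
$H^{o(1)}$ integer solutions with $v,k\ll H^3$, by the divisor bound for
binary quadratic equations. So only $O(H^3)$ curves have $|s|<H^{1/4}$.
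Therefore all but $o(H^5)$ curves in $\cF(H)$ satisfy
$\alpha=\alpha_0+O(H^{-1/2})$.

Our models are minimal at every $p\ge5$. So for these curves
Lemma~\ref{lem:mean} gives
\begin{equation}
\label{eq:RT}
R(x)=T(x;u,v)+O(x^{1/2+\varepsilon}),\qquad2\le x\le H,
\end{equation}
where
$$
T(x;u,v)=\sum_{5\le p\le x}(\xi_p(u,v)-\delta_p).
$$

The function $\xi_p-\delta_p$ is a linear combination of the nontrivial
additive characters of $\F_p^2$, with coefficients of $\ell^2$-norm at
most $1$. For $p\le X$, the corresponding points of $(\R/\Z)^2$ are
$X^{-2}$-spaced. Thus, for $X\le2H$ and any interval $I\subseteq[5,X]$,
the dual form of the two-dimensional large sieve~\cite{Hux} gives
$$
\sum_{|u|\le H^2}\sum_{|v|\le H^3}
\Bigl|\sum_{p\in I}(\xi_p(u,v)-\delta_p)\Bigr|^2
\ll(H^2+X^2)(H^3+X^2)\sum_{p\in I}1\ll H^5\sum_{p\in I}1.
$$
Splitting $[1,x]$ into $O(\log X)$ binary intervals, we deduce that
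$$
\sum_{|u|\le H^2}\sum_{|v|\le H^3}\ \max_{x\le X}|T(x;u,v)|^2
\ll H^5X(\log X)^2.
$$
We apply this with $X=2^i\le2H$, $i\ge1$. It shows that the number of
pairs $(u,v)$ with $|T(x;u,v)|>\frac12\psi(H)x^{1/2+\varepsilon}$ for
some $x\in[2,H]$ is
$$
O\Bigl(H^5\psi(H)^{-2}\sum_{i\ge1}i^22^{-2\varepsilon i}\Bigr)=o(H^5).
$$
Together with~\eqref{eq:RT}, this proves the first assertion.

For the second assertion, take $x=\log H$. The product of the primes
$p\le x$ is $H^{1+o(1)}$, and each residue class modulo this product
contains asymptotically the same number of pairs with $|u|\le H^2$,
$|v|\le H^3$. So, up to $o(1)$ in total variation, the values
$\xi_p(u,v)$, $5\le p\le x$, are independent Bernoulli variables with
means $\delta_p$.

If $X^3+uX+v$ has three distinct roots in $\F_p$, then $\xi_p(u,v)=0$.
Hence $1-\delta_p\ge(p-1)(p-2)/6p^2$, and Lemma~\ref{lem:mean} gives
$$
\sum_{5\le p\le x}\delta_p(1-\delta_p)\gg\pi(x).
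$$
Fix $\vartheta\in(0,1/2)$. By the central limit theorem, only $o(H^5)$
pairs satisfy
$$
\Bigl|\sum_{5\le p\le x}\xi_p(u,v)-\alpha_0\pi(x)\Bigr|
\le2x^\vartheta\log x.
$$
Since $\alpha=\alpha_0+O(H^{-1/2})$ for almost all curves, almost all
curves in $\cF(H)$ have $|R(x)|>x^\vartheta\log x$. So the statement
fails for the exponent $\vartheta$ and $\psi(H)=\log\log H$.
\end{proof}

\section{Remarks}

The term $x^{3/2+o(1)}$ in~\eqref{eq:V bound} and the second term in
Theorem~\ref{thm:short} are limited by the primes with $b_p$ close to
$x^{1/4}$. For each $n$ of this size the GRH allows about $x^{1/2}$ such
primes. For each of the about $x^{1/2}$ relevant discriminants, the size
of $K_\Delta$ allows about $x^{1/4}$. Both counts give $x^{3/4}$, whereas
the expected number is about $x^{1/2}$. We have not been able to save a
power of $x$ here.

Theorems~\ref{thm:progr} and~\ref{thm:short} use the GRH only for the
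fields $J_n(\zeta_q)$, and Theorem~\ref{thm:curves} uses it only for
quadratic fields. Proofs of the GRH for all Dedekind zeta functions have
very recently been announced, see~\cite{Liu} and the references there.
We do not rely on them. If they are correct, all our results are
unconditional.

\end{document}
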